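# A short construction of the dual group of a spherical variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop and Schalke proved that the dual group of a spherical $G$-variety, and more generally of a weak spherical datum, admits an adapted homomorphism to the Langlands dual group of $G$. We give a short proof in the same generality. It needs neither the classification in rank two nor the folding of root systems. One lemma on supports provides Chevalley generators, and Serre's theorem then yields the homomorphism.

## 1. Introduction

Let $X$ be a variety with an action of a connected reductive group $G$, in characteristic zero. Brion [Bri90], for spherical $X$, and Knop [Kno94], in general, attached a root system to $X$. The work of Gaitsgory–Nadler [GN10] indicated that the dual system should be realized inside the Langlands dual group $G^\vee$. Sakellaridis–Venkatesh [SV17] made this precise. They defined a group $G_X^\vee$ and used *associated roots* to prescribe how it should map to $G^\vee$.

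That such a map always exists is the main theorem of Knop–Schalke [KS17, Thm. 7.7]. They state it for *weak spherical data*, a combinatorial structure which every $G$-variety gives rise to. Their argument has three stages.

- The spherical roots form a basis of a root system, by the list of acute pairs in [Kno14].
- The associated coroots are the simple roots of a subgroup of $G^\vee$. Here weak data are compared with Luna's data, so that the rank-two classification of Wasserman [Was96] and Bravi [Bra13] applies. The resulting table of 29 entries is then inspected.
- The dual group is obtained from this subgroup by a generalized folding. Foldings are classified, and the embedding $\mathsf G_2\subset \mathrm{SO}(7)$ is treated separately.

Later accounts, such as [Kno19] and [Beu25], quote the result, and we know of no other unconditional proof.

In this note all three statements (Theorem 6.1) are deduced from one fact: two associated coroots never differ by a coroot (Lemma 5.2). In [KS17] this fact is extracted from the rank-two table. We prove it directly from the axioms. It implies that sums of root vectors satisfy Chevalley's relations. The representation theory of $\mathfrak{sl}(2)$ then gives both the obtuseness of the spherical roots and Serre's relations.

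Only textbook Lie theory is assumed, and no result of [KS17] is used. The list of spherical roots of rank one does appear, because it is part of the definition of a weak spherical datum.

Several ingredients have precedents. Sets of roots whose differences are not roots are Dynkin's $\pi$-systems [Dyn52]; see [CRRRV21] for their treatment by Serre's relations. Sums of Chevalley generators are used to construct subalgebras in, for example, [BR14, §4]. Proposition 3.1 is a version of these standard arguments, and Lemma 5.1 *i)* is [KS17, Lemma 6.4]. Nested supports are studied in [Kno14, §5], which exploits that a support has at most two vertices outside $S^p$; see also [Sak13]. What is new is the direct proof of Lemma 5.2 and the observation that nothing more is needed.

## 2. Notation

Let $(\Lambda,S,\Lambda^\vee,S^\vee)$ be the based root datum of $G$, with roots $\Phi$ and positive roots $\Phi^+$. Choose a scalar product on $\Lambda\otimes\mathbb R$ which is invariant under the Weyl group. For $0\neq\pi\in\Lambda$ define the linear form $\pi^\vee$ by
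$$\langle\chi\mid\pi^\vee\rangle=\frac{2(\chi,\pi)}{(\pi,\pi)} .$$
For a root this is its coroot. Restrictions of $\pi^\vee$ to sublattices are denoted by the same symbol.

We regard $S$ as the vertex set of the Dynkin diagram. A *neighbor* of $K\subseteq S$ is a vertex outside $K$ which is joined to a vertex of $K$. If $\pi$ is a sum of simple roots, its *support* $|\pi|$ is the set of those which occur. A positive root and its coroot have the same support, and this support is connected.

The group $G^\vee$ is taken over $\mathbb C$. Its maximal torus is $T^\vee=\Lambda\otimes\mathbb C^*$, so that $\Lambda\subseteq\mathfrak t^\vee=\Lambda\otimes\mathbb C$. Its roots are the $\gamma^\vee$ with $\gamma\in\Phi$, and the coroot belonging to $\gamma^\vee$ is $\gamma\in\mathfrak t^\vee$.

## 3. Chevalley generators

The following criterion will be applied twice. Let $H\subseteq G^\vee$ be a closed subgroup containing $T^\vee$. Let $Y\subseteq\Lambda$ be a subgroup with dual lattice $Y^\vee$, and put $A=Y\otimes\mathbb C^*$. The natural map $\eta:A\to T^\vee$ has finite kernel.

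**3.1. Proposition.** *Let $\Pi\subseteq Y$ be a finite set of non-zero sums of simple roots, with $\langle Y\mid\pi^\vee\rangle\subseteq\mathbb Z$ for all $\pi\in\Pi$. Assume there are $e_\pi,f_\pi\in\mathfrak h$ such that, for all $y\in Y$ and $\pi,\kappa\in\Pi$,*
$$[y,e_\pi]=\langle y\mid\pi^\vee\rangle e_\pi,\qquad [y,f_\pi]=-\langle y\mid\pi^\vee\rangle f_\pi,\qquad
[e_\pi,f_\kappa]=\begin{cases}\pi&\text{if }\pi=\kappa,\\0&\text{otherwise.}\end{cases}\tag{3.1}$$
*Then:*

*i) $(Y^\vee,\Pi^\vee,Y,\Pi)$ is the based root datum of a connected reductive group $M$ with maximal torus $A$.*

*ii) $\eta$ extends to a homomorphism $\varphi:M\to H$ with $\ker\varphi=\ker\eta$. Its differential maps Chevalley generators to $e_\pi,\pi,f_\pi$.*

*Proof.* Let $\pi\ne\kappa$. The $\mathfrak{sl}(2)$-triple $(e_\pi,\pi,f_\pi)$ acts on the finite-dimensional space $\mathfrak h$. By (3.1), $f_\kappa$ is a highest weight vector of weight $m=-\langle\pi\mid\kappa^\vee\rangle$, and $e_\kappa$ is a lowest weight vector of weight $-m$. Hence $m\in\mathbb Z_{\ge0}$ and
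$$(\operatorname{ad}e_\pi)^{m+1}e_\kappa=0,\qquad(\operatorname{ad}f_\pi)^{m+1}f_\kappa=0.\tag{3.2}$$

Vectors in an open half-space with pairwise non-positive scalar products are linearly independent [Bou68, V, §3.5, Lemme 3]. This applies to $\Pi$. The Cartan matrix of $\Pi$ therefore has a positive definite symmetrization, so it is of finite type [Kac90, Prop. 4.9]. Thus $\Pi$ is a basis of a reduced root system. The simple reflections preserve $Y$, so all roots lie in $Y$ and all coroots in $Y^\vee$. This proves *i)*.

By Serre's theorem [Hum72, §18.3], the Lie algebra $[\mathfrak m,\mathfrak m]$ is presented by its Chevalley generators, subject to $[\pi,\kappa]=0$, to (3.1) for $y\in\Pi$, and to (3.2). We obtain a homomorphism $[\mathfrak m,\mathfrak m]\to\mathfrak h$. It integrates to the simply connected cover $M_{\rm sc}$ of the derived group of $M$. Let $Z\subseteq A$ be the connected center of $M$. All $\pi^\vee$ vanish on its Lie algebra, so $\eta(Z)$ commutes with the image of $M_{\rm sc}$ by (3.1). This gives a homomorphism $\tilde\varphi:Z\times M_{\rm sc}\to H$.

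Consider the central isogeny $p:Z\times M_{\rm sc}\to M$. On the maximal torus $p^{-1}(A)$, the maps $\tilde\varphi$ and $\eta\circ p$ have the same differential, so they agree. This torus contains $\ker p$. Hence $\tilde\varphi$ descends to a homomorphism $\varphi:M\to H$ extending $\eta$.

Finally, the ideal $\ker d\varphi$ meets the Cartan subalgebra trivially, so it is zero. Then $\ker\varphi$ is finite, hence central, hence contained in $A$. ∎

## 4. Weak spherical data

We recall [KS17, Def. 5.1]. Given a subset $S^p\subseteq S$, its elements are called *black* and the other simple roots *white*.

**4.1. Definition.** A *weak spherical datum* $\mathcal S=(\Xi,\Sigma,S^p)$ consists of a subgroup $\Xi\subseteq\Lambda$ and subsets $\Sigma\subseteq\Xi$, $S^p\subseteq S$ with the following properties.

*i)* Each $\sigma\in\Sigma$ is a sum of simple roots which, together with its colored support, occurs in Table 1.

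*ii)* $\alpha^\vee$ vanishes on $\Xi$ for every black $\alpha$.

*iii)* If $\alpha+\alpha'\in\Sigma$ is of type $\mathsf D_2$, then $\alpha^\vee$ and $\alpha'^\vee$ agree on $\Xi$.

*iv)* If $\alpha,\beta\in S$ and both $\alpha$ and $\alpha+\beta$ lie in $\Sigma$, then $\langle\beta\mid\alpha^\vee\rangle\ne-1$.

| Type | $\sigma$ | White vertices of the support |
|---|---|---|
| $\mathsf A_1$ | $\alpha_1$ | $\alpha_1$ |
| $\mathsf A_n,\ n\ge2$ | $\alpha_1+\dots+\alpha_n$ | $\alpha_1,\alpha_n$ |
| $\mathsf B_n,\ n\ge2$ | $\alpha_1+\dots+\alpha_n$ | $\alpha_1$ |
| $\mathsf B_n',\ n\ge2$ | $\alpha_1+\dots+\alpha_n$ | $\alpha_1,\alpha_n$ |
| $\mathsf C_n,\ n\ge3$ | $\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ | $\alpha_2$ |
| $\mathsf C_n',\ n\ge3$ | $\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ | $\alpha_1,\alpha_2$ |
| $\mathsf F_4$ | $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ | $\alpha_4$ |
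| $\mathsf G_2$ | $2\alpha_1+\alpha_2$ | $\alpha_1$ |
| $\mathsf G_2'$ | $\alpha_1+\alpha_2$ | $\alpha_1,\alpha_2$ |
| $\mathsf D_2$ | $\alpha_1+\alpha_2$ | $\alpha_1,\alpha_2$ |
| $\mathsf D_n,\ n\ge3$ | $2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n$ | $\alpha_1$ |
| $\mathsf B_3''$ | $\alpha_1+2\alpha_2+3\alpha_3$ | $\alpha_3$ |

*Table 1.* The first column is the Dynkin type of the support, numbered as in [Bou68], with $\mathsf D_2=\mathsf A_1\times\mathsf A_1$. The primes only distinguish rows.

From now on we fix such a datum.

**4.2. Lemma.** *Let $\sigma,\tau\in\Sigma$.*

*i) $|\sigma|$ has at most two white vertices, and each of its connected components has at least one.*

*ii) If $|\sigma|=|\tau|$, then $\sigma=\tau$.*

*iii) Every neighbor of a connected component of $|\sigma|$ is white.*

*Proof.* The first two assertions are read off Table 1, where the colored diagram determines $\sigma$. A neighbor $\beta$ as in *iii)* lies outside $|\sigma|$ and is joined to it. Hence $\langle\sigma\mid\beta^\vee\rangle<0$, and $\beta$ is white by axiom *ii)*. ∎

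## 5. Differences of associated coroots

In the first nine rows of Table 1, $\sigma$ is a root, and we put $\Gamma_\sigma=\{\sigma\}$. In the last three rows, $\sigma$ is the sum of the following two orthogonal roots, and we put $\Gamma_\sigma=\{\gamma_1,\gamma_2\}$.

| Type | $\gamma_1$ | $\gamma_2$ | $\gamma_1^\vee-\gamma_2^\vee$ |
|---|---|---|---|
| $\mathsf D_2$ | $\alpha_1$ | $\alpha_2$ | $\alpha_1^\vee-\alpha_2^\vee$ |
| $\mathsf D_n,\ n\ge3$ | $\alpha_1+\dots+\alpha_{n-2}+\alpha_{n-1}$ | $\alpha_1+\dots+\alpha_{n-2}+\alpha_n$ | $\alpha_{n-1}^\vee-\alpha_n^\vee$ |
| $\mathsf B_3''$ | $\alpha_1+\alpha_2+2\alpha_3$ | $\alpha_2+\alpha_3$ | $\alpha_1^\vee-\alpha_2^\vee$ |

*Table 2.*

The elements of $\Gamma_\sigma$ are the roots *associated* to $\sigma$ in [SV17] and [KS17, §6]. Let $\Gamma$ be the union of all $\Gamma_\sigma$. The set $\Gamma^\vee$ is denoted by $\Sigma^\wedge$ in [KS17]. For $\gamma\in\Gamma_\sigma$, the tables show:

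$(*)$ *If $K$ is the connected component of $|\sigma|$ containing $|\gamma|$, then all white vertices of $K$ lie in $|\gamma|$.*

**5.1. Lemma.** *i) If $\gamma\in\Gamma_\sigma$, then $\gamma^\vee$ and $\sigma^\vee$ agree on $\Xi$. In particular, $\sigma^\vee$ is integral on $\Xi$.*

*ii) The sets $\Gamma_\sigma$ are pairwise disjoint.*

*Proof.* For *i)* we may assume $\sigma=\gamma_1+\gamma_2$. By Table 2, $\gamma_1^\vee-\gamma_2^\vee$ vanishes on $\Xi$: use axiom *iii)* in type $\mathsf D_2$ and axiom *ii)* otherwise. So, given $\chi\in\Xi$, let $c$ be the common value of the $\langle\chi\mid\gamma_i^\vee\rangle$. Then
$$2(\chi,\sigma)=c\,(\gamma_1,\gamma_1)+c\,(\gamma_2,\gamma_2)=c\,(\sigma,\sigma).$$

If $\Gamma_\sigma$ meets $\Gamma_\tau$, then $\sigma^\vee=\tau^\vee$ on $\Xi$ by *i)*. Evaluating at $\sigma$ and $\tau$ gives $(\sigma,\sigma)=(\sigma,\tau)=(\tau,\tau)$, so $\sigma=\tau$. ∎

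Now we come to the main step.

**5.2. Lemma.** *Let $\gamma,\delta\in\Gamma$. Then $\gamma^\vee-\delta^\vee\notin\Phi^\vee$.*

*Proof.* Suppose otherwise. After interchanging $\gamma$ and $\delta$ if necessary, we have
$$\gamma^\vee=\delta^\vee+\varepsilon^\vee\qquad\text{with }\gamma\in\Gamma_\sigma,\quad\delta\in\Gamma_\tau,\quad\varepsilon\in\Phi^+.\tag{5.1}$$
A difference of two simple coroots is not a coroot, so $\sigma\ne\tau$ by Table 2. By (5.1), both $|\delta|$ and $|\varepsilon|$ lie in $|\sigma|$, and $\gamma$ is not simple. Thus $\sigma$ is not of type $\mathsf A_1$ or $\mathsf D_2$, so $|\sigma|$ is connected and has at least two vertices.

Let $K$ be the connected component of $|\tau|$ containing $|\delta|$. Note that $K=|\tau|$ whenever $K$ has at least two vertices.

*Step 1: $K\subset|\sigma|$, and $|\sigma|$ has exactly two white vertices, $\alpha\in K$ and $\beta\notin K$.*

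The set $K$ is connected and meets $|\sigma|$. If it were not contained in $|\sigma|$, it would contain a neighbor of $|\sigma|$, which is white by Lemma 4.2 *iii)*. But by $(*)$ all white vertices of $K$ lie in $|\delta|\subseteq|\sigma|$. Hence $K\subseteq|\sigma|$.

Equality would give $|\tau|=|\sigma|$, which Lemma 4.2 *ii)* excludes. So $|\sigma|$ contains a neighbor $\beta$ of $K$, and $\beta$ is white. By Lemma 4.2 *i)*, $K$ contains a white vertex $\alpha$, and $|\sigma|$ contains no third one.

*Step 2: $\langle\sigma\mid\alpha^\vee\rangle=1$.*

By Step 1, $\sigma$ is of type $\mathsf A_n$, $\mathsf B_n'$, $\mathsf C_n'$ or $\mathsf G_2'$. In each case $\gamma=\sigma$, and $\sigma$ has minimal length among the roots supported in $|\sigma|$. The Cauchy–Schwarz inequality therefore gives $\langle\sigma\mid\xi^\vee\rangle<2$ for every such root $\xi\ne\sigma$. Now (5.1) yields
$$2=\langle\sigma\mid\delta^\vee\rangle+\langle\sigma\mid\varepsilon^\vee\rangle,$$
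so both summands equal $1$. The only white vertex of $|\delta|$ is $\alpha$. By axiom *ii)*, $\langle\sigma\mid\delta^\vee\rangle$ is thus a positive integer multiple of the integer $\langle\sigma\mid\alpha^\vee\rangle$. The claim follows.

*Step 3: $K=\{\alpha\}$ and $\sigma=\alpha+\beta$.*

The pairings of $\sigma$ with the coroots of the two white vertices, in the order of Table 1, are
$$\mathsf A_n:\ (1,1),\qquad\mathsf B_n':\ (1,0),\qquad\mathsf C_n':\ (0,1),\qquad\mathsf G_2':\ (-1,1).$$
By Step 2, $\beta=\alpha_n$ in the first two cases (up to the symmetry of $\mathsf A_n$), and $\beta=\alpha_1$ in the last two. So $|\sigma|\setminus\{\beta\}$ is a diagram of type $\mathsf A_m$ or $\mathsf C_m$ whose first vertex is $\alpha$ and whose other vertices are black. It equals $K$, because $K$ has no black neighbor.

If $m\ge2$, this colored diagram would be $|\tau|$, but it does not occur in Table 1. (In $\mathsf C_2$ the first vertex is short, whereas in the row $\mathsf B_2$ the white vertex is long.) Hence $m=1$. Then $\sigma$ is of type $\mathsf A_2$, $\mathsf B_2'$ or $\mathsf G_2'$, so $\sigma=\alpha+\beta$.

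*Step 4: The contradiction.*

Since $\{\alpha\}$ is a component of $|\tau|$, either $\tau=\alpha$ or $\tau=\alpha+\alpha'$ is of type $\mathsf D_2$. Steps 2 and 3 give $\langle\beta\mid\alpha^\vee\rangle=-1$, so the first case violates axiom *iv)*. In the second case $\alpha'\perp\alpha$, so $\alpha'\notin\{\alpha,\beta\}$. Then
$$\langle\sigma\mid\alpha'^\vee\rangle\le0<\langle\sigma\mid\alpha^\vee\rangle,$$
which violates axiom *iii)*. ∎

## 6. Adapted homomorphisms

Put $A^\vee=\Xi\otimes\mathbb C^*$, and let $\eta:A^\vee\to T^\vee$ be induced by the inclusion $\Xi\subseteq\Lambda$. The three parts of the following statement are Theorems 7.1, 7.3 and 7.7 of [KS17].

**6.1. Theorem (Knop–Schalke).** *For every weak spherical datum $\mathcal S=(\Xi,\Sigma,S^p)$ the following holds.*

*i) $(\Xi^\vee,\Sigma^\vee,\Xi,\Sigma)$ is the based root datum of a connected reductive group $G_{\mathcal S}^\vee$ with maximal torus $A^\vee$, the dual group.*

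*ii) $\Gamma^\vee$ is a set of simple roots for a unique connected reductive subgroup $G_{\mathcal S}^\wedge\subseteq G^\vee$ containing $T^\vee$, the associated group.*

*iii) There is an adapted homomorphism $\varphi:G_{\mathcal S}^\vee\to G^\vee$, that is, one which extends $\eta$ and takes values in $G_{\mathcal S}^\wedge$. Its kernel is the finite group $\ker\eta$.*

*Proof.* For each $\gamma\in\Gamma$ choose $e_\gamma\in\mathfrak g^\vee_{\gamma^\vee}$ and $f_\gamma\in\mathfrak g^\vee_{-\gamma^\vee}$ with $[e_\gamma,f_\gamma]=\gamma$. For $\gamma\ne\delta$, the weight $\gamma^\vee-\delta^\vee$ is neither zero nor a root of $G^\vee$, by Lemma 5.2. Hence
$$[e_\gamma,f_\delta]=0.\tag{6.1}$$
So Proposition 3.1 applies to $(H,Y,\Pi)=(G^\vee,\Lambda,\Gamma)$. The resulting homomorphism is the identity on $T^\vee$ and is therefore injective. Its image is the group required in *ii)*. This group is unique, being generated by $T^\vee$ and the root subgroups of $\pm\Gamma^\vee$.

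Now define elements of $\mathfrak g_{\mathcal S}^\wedge$ by
$$E_\sigma=\sum_{\gamma\in\Gamma_\sigma}e_\gamma,\qquad F_\sigma=\sum_{\gamma\in\Gamma_\sigma}f_\gamma\qquad(\sigma\in\Sigma).$$
For $\chi\in\Xi$, Lemma 5.1 *i)* gives
$$[\chi,E_\sigma]=\langle\chi\mid\sigma^\vee\rangle E_\sigma,\qquad[\chi,F_\sigma]=-\langle\chi\mid\sigma^\vee\rangle F_\sigma.$$
From (6.1) and Lemma 5.1 *ii)* we get
$$[E_\sigma,F_\tau]=\sum_{\gamma\in\Gamma_\sigma\cap\Gamma_\tau}\gamma=\begin{cases}\sigma&\text{if }\sigma=\tau,\\0&\text{otherwise.}\end{cases}$$
So Proposition 3.1 applies to $(H,Y,\Pi)=(G_{\mathcal S}^\wedge,\Xi,\Sigma)$. This proves *i)* and *iii)*. ∎

## 7. Concluding remarks

The theory of [SV17] also asks that $\varphi$ commute with a principal $\mathrm{SL}(2)$ of the Levi subgroup $L^\vee\subseteq G^\vee$ belonging to $S^p$. This is a separate result in [KS17, Prop. 9.10]. In our construction it amounts to a choice of the vectors $e_\gamma$.

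Let $\psi:\mathrm{SL}(2)\to L^\vee$ be given by a principal triple $(e,h,f)$. Here $h\in\Lambda$ is the sum of the positive roots supported in $S^p$, and $f$ is a sum of non-zero vectors in the spaces $\mathfrak g^\vee_{-\alpha^\vee}$, one for each black $\alpha$.

**7.1. Proposition.** *The adapted homomorphism $\varphi$ can be chosen so that the images of $\varphi$ and $\psi$ commute.*

*Proof.* Let $\sigma\in\Sigma$. Axiom *ii)* gives $(h,\sigma)=0$. If $\sigma$ is not a root, then also $\langle h\mid\gamma_1^\vee-\gamma_2^\vee\rangle=0$. In type $\mathsf D_2$ this follows from Lemma 4.2 *iii)*. In the other types it follows from Table 2, since $\langle h\mid\alpha^\vee\rangle=2$ for black $\alpha$. So the computation in Lemma 5.1 applies to $\chi=h$, and $[h,E_\sigma]=0$ in all cases.

Next we arrange that $[f,E_\sigma]=0$. Suppose that $\gamma^\vee-\alpha^\vee$ is a coroot, with $\gamma\in\Gamma_\sigma$ and $\alpha$ black. Since $|\gamma|$ has a white vertex, this coroot is positive and $\alpha\in|\gamma|$. That is impossible in type $\mathsf D_2$. It is also impossible if $\sigma$ is a root: in all nine such rows $\sigma$ has minimal length among the roots supported in $|\sigma|$, so the argument of Step 2 would give $\langle\sigma\mid\alpha^\vee\rangle=1$. In these cases $[f,E_\sigma]=0$ holds automatically.

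In the two remaining types there is exactly one such $\alpha$ for each $\gamma_i$. The resulting coroot does not depend on $i$. It is $\alpha_1^\vee+\dots+\alpha_{n-2}^\vee$ in type $\mathsf D_n$ and $\alpha_2^\vee+\alpha_3^\vee$ in type $\mathsf B_3''$. Hence $[f,e_{\gamma_1}]$ and $[f,e_{\gamma_2}]$ are non-zero vectors in the same root space. Rescale $e_{\gamma_2}$, and $f_{\gamma_2}$ inversely, so that these two vectors add up to zero. By Lemma 5.1 *ii)* this can be done for each $\sigma$ independently.

Now $E_\sigma$ is a lowest weight vector of weight zero, so it is fixed by $\psi(\mathrm{SL}(2))$. By axiom *ii)*, so is every element of $\Xi\otimes\mathbb C$, in particular $\sigma$. The triple $(E_\sigma,\sigma,F_\sigma)$ is determined by its first two members, so $F_\sigma$ is fixed as well. These elements generate the Lie algebra of the connected group $\varphi(G_{\mathcal S}^\vee)$. ∎
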